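\documentclass[a4paper,twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left<#1\right|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Arbitrary gauge fields from three internal states in a state-independent optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that static on-site Raman couplings among three internal states generate any magnetic flux pattern in an ordinary square optical lattice, whose tunneling is state independent and unmodulated. Three $N$-fold multiplets generate any U($N$) gauge field, and we prove that two do not suffice. The effective hopping is $1/2$ of the bare one with Raman couplings alone, and $1/\sqrt3$ when fixed level shifts are added. The best ratio attainable with more states is the inverse of the universal commuting dilation constant of operator theory. We prove that it exceeds $2/\pi$, which also improves the best known bound on that constant.
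\end{abstract}

\maketitle

Laser-assisted tunneling has brought strong uniform magnetic fields to atoms in optical lattices \cite{jaksch03,harper13}, and attention has turned to fields that can be shaped plaquette by plaquette. Local control has been proposed using periodic drives of individual sites or links \cite{drive}, and demonstrated in a momentum-state lattice \cite{wang26}. Non-Abelian proposals likewise rely on assisted tunneling or shaking \cite{nonabelian,hauke12}, while a recent static construction of arbitrary O($N$) fields programs a network of couplings on every bond \cite{dai26}. It is natural to ask how much can be done if the tunneling is left alone altogether.

In this paper we answer this question for the target Hamiltonian
\begin{equation}
H_{\rm eff}=-J_{0}\sum_{\langle r,s\rangle}\bigl(c_{r}^{\dagger}U_{rs}c_{s}+\text{H.c.}\bigr)+\frac g2\sum_{r}n_{r}(n_{r}-1).
\label{eq:target}
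\end{equation}
The sites $r=(j,k)$ form a rectangle of any size with open boundaries, $c_{r}$ is an $N$-component bosonic or fermionic annihilation operator, $n_{r}=c_{r}^{\dagger}c_{r}$, and $g\ge0$. The link variables $U_{rs}=U_{sr}^{\dagger}$ are arbitrary $N\times N$ unitary matrices. For $N=1$, the flux $\Phi$ of a plaquette with corners $1,2,3,4$ in counterclockwise order is given by $e^{i\Phi}=U_{12}U_{23}U_{34}U_{41}$.

The closest earlier work is that of Cho and Kim \cite{cho11}, who mapped the phase profile of a static on-site Raman coupling onto an arbitrary Abelian field. Their scheme needs a strongly state-dependent lattice, in which one internal state tunnels only along $\hat x$ and another only along $\hat y$, and it gives $J_{0}=J/2$ for a bare rate $J$. We keep their idea of imaging the field onto the atoms and remove the state-dependent tunneling. The price is exactly one more internal state, and the resulting scheme covers all U($N$) fields. The underlying observation is that flux is felt only around closed loops. If each internal state is populated on a set of sites that contains no loop, it can carry any prescribed link variables on that set. A better choice of these sets raises $J_{0}$ to $J/\sqrt3$ with the same three states. We also bound the error for interacting atoms, prove that three is the minimum, and characterize the largest $J_{0}$ that additional states can provide.

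We start from atoms with $M$ internal states, described by an $M$-component operator $\psi_{r}$ and the Hamiltonian
\begin{equation}
H=-J\sum_{\langle r,s\rangle}\bigl(\psi_{r}^{\dagger}\psi_{s}+\text{H.c.}\bigr)+\sum_{r}\psi_{r}^{\dagger}h_{r}\psi_{r}+H_{i}.
\label{eq:model}
\end{equation}
Here $H_{i}$ is the interaction in Eq.~\eqref{eq:target} with $n_{r}$ replaced by the total occupation $\psi_{r}^{\dagger}\psi_{r}$, and $h_{r}$ is a static Hermitian matrix in the rotating frame. Let the lowest level of $h_{r}$ be $N$-fold degenerate at zero energy, with all other levels at or above $\omega$. We collect an orthonormal basis of the lowest level into an $M\times N$ matrix $V_{r}$, and put $P_{r}=V_{r}V_{r}^{\dagger}$ and $c_{r}=V_{r}^{\dagger}\psi_{r}$. Projecting $H$ onto these dressed states gives precisely $H_{\rm eff}$, with $J_{0}=tJ$, if
\begin{equation}
V_{r}^{\dagger}V_{s}=t\,U_{rs}\quad\text{on every link.}
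\label{eq:overlap}
\end{equation}
We call $t>0$ the efficiency. Hopping through such overlaps is familiar from double exchange \cite{anderson55} and from light-induced gauge fields \cite{dalibard11,hauke12}, and Eq.~\eqref{eq:overlap} is a lattice counterpart of the universal connections of Narasimhan and Ramanan \cite{narasimhan61}. The difficulty is to satisfy it for every field, with one value of $t$ on all links and with a small $M$.

Let us divide the internal states into $q$ multiplets, labeled by $a$ modulo $q$, so that $M=qN$. Choose real amplitudes $f_{r}^{a}$ with $\sum_{a}(f_{r}^{a})^{2}=1$. Let $\Gamma_{a}$ be the graph formed by the sites with $f_{r}^{a}\ne0$ and all lattice links between them, and suppose that no $\Gamma_{a}$ contains a loop. (Such graphs are known as induced forests \cite{axenovich18}.) Set $W_{r}^{a}=1$ at one site of each connected component, and step outward with the rule $W_{s}^{a}=W_{r}^{a}U_{rs}$. Each site is reached by a unique path, so $W_{r}^{a\dagger}W_{s}^{a}=U_{rs}$ holds on every link of $\Gamma_{a}$. The matrices
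\begin{equation}
V_{r}=\sum_{a}f_{r}^{a}\ket{a}\otimes W_{r}^{a}
\label{eq:frames}
\end{equation}
then obey $V_{r}^{\dagger}V_{r}=1$ and, for neighboring sites,
\begin{equation}
V_{r}^{\dagger}V_{s}=\Bigl(\sum_{a}f_{r}^{a}f_{s}^{a}\Bigr)U_{rs}.
\label{eq:forest}
\end{equation}
The prefactor does not depend on the field. A single pattern of amplitudes for which it is uniform therefore realizes all fields at once.

Our first pattern has $q=3$. At a site with $j-k\equiv a$ (mod 3), we give amplitude $1/\sqrt2$ to each of the labels $a$ and $a+1$. Every label then occupies pairs of adjacent diagonals, separated by an empty diagonal, and each such pair is a zigzag path. A link changes $j-k$ by one, so its ends share exactly one label and $t=1/2$. The required on-site Hamiltonian is
\begin{equation}
h_{r}=\omega-\omega\bigl(\ket{a}\bra{a+1}\otimes W_{r}^{a}W_{r}^{a+1\,\dagger}+\text{H.c.}\bigr),
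\label{eq:zigzag}
\end{equation}
with levels $0$, $\omega$, and $2\omega$. Apart from an irrelevant constant, this is one resonant Raman coupling per site, with no level shifts. For $N=1$, write the dressed state as $(\ket{a}+e^{i\phi_{j,k}}\ket{a+1})/\sqrt2$. The four overlaps around the plaquette with lower left corner $(j,k)$ have the phases $-\phi_{j,k}$, $\phi_{j+1,k+1}$, $\phi_{j,k+1}$, and $-\phi_{j,k+1}$. Hence
\begin{equation}
\Phi_{j,k}=\phi_{j+1,k+1}-\phi_{j,k}.
\label{eq:flux}
\end{equation}
The flux is simply the increment of the Raman phase along a diagonal. A single flux tube is inserted by shifting the phase on a half-line of sites.

A second pattern with $q=3$ is more efficient. Call a site even or odd according to the parity of $j+k$. An even site in row $k$ carries only the label $k$, while an odd site carries all three labels with amplitude $1/\sqrt3$. Every link joins an even site to an odd one, so
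\begin{equation}
t=1/\sqrt3\simeq0.577.
\end{equation}
To check that $\Gamma_{a}$ has no loop, note that the two vertical neighbors of an odd site in row $k$ carry the labels $k\pm1$, and the two horizontal ones the label $k$. An odd site outside the rows $k\equiv a$ thus has at most one neighbor in $\Gamma_{a}$. The components of $\Gamma_{a}$ are therefore combs, with a row as the spine and teeth of unit length. With $h_{r}=\omega(1-P_{r})$, the odd sites need three Raman couplings of strength $\omega/3$, and the even sites need only periodic level shifts that are the same for all fields.

The comb pattern extends to other lattices. On the $d$-dimensional cubic lattice, give each line parallel to the first axis the label $\sum_{\mu=2}^{d}(\mu-1)r_{\mu}$ modulo $2d-1$. A line and its $2d-2$ neighboring lines then have distinct labels. Let even sites carry the label of their line, and odd sites all labels equally. The same argument gives every U($N$) field with $q=2d-1$ and $t=1/\sqrt{2d-1}$. On the honeycomb lattice, alternating two labels on parallel zigzag lines gives $q=2$ and $t=1/\sqrt2$.

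On the square lattice, longer teeth help further. Take $q=5$. Let an even site in row $k$ have the amplitudes $(1,4,1)/\sqrt{18}$ on the labels $(k-2,k,k+2)$, and an odd site $(4,5,4)/\sqrt{57}$ on $(k-1,k,k+1)$. Each label occupies every fifth row, together with teeth of length two on alternate columns. The teeth of successive spines lie in columns of opposite parity and do not touch, so there are again no loops. Up to normalization, the sum in Eq.~\eqref{eq:forest} is $4\cdot5$ on horizontal links and $4\cdot4+1\cdot4$ on vertical ones. Thus $t=20/\sqrt{1026}\simeq0.624$.

We next show that the projection is accurate for interacting atoms. Let $E_{i}$ and $\epsilon_{i}^{(n)}$, with $i=0,1,\dots$, be the ordered eigenvalues of $H$ and $H_{\rm eff}$ for $n$ atoms. Let $\mu_{0}$ be the largest of the addition energies $\epsilon_{0}^{(m)}-\epsilon_{0}^{(m-1)}$ for $1\le m\le n$, and put $\mu=\mu_{0}+\epsilon_{i}^{(n)}-\epsilon_{0}^{(n)}$. If $\omega>4J+\mu$, then
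\begin{equation}
0\le\frac{\epsilon_{i}^{(n)}-E_{i}}{n}\le\Delta\equiv\frac{16J^{2}}{\omega-4J-\mu}.
\label{eq:error}
\end{equation}
The field, the lattice size, and $n$ enter this bound only through $\mu$, which for the ground state is a chemical potential of the target model.

The first inequality is the variational principle. For the second, let $K$ be the one-atom tunneling operator, $P=\bigoplus_{r}P_{r}$, and $Q=1-P$. From $\|K\|\le4J$ and $8Jxy\le\Delta x^{2}+16J^{2}y^{2}/\Delta$ we obtain
\begin{align}
K+\textstyle\bigoplus_{r}h_{r}&\ge PKP-\Delta P+\bigl(\omega-4J-16J^{2}/\Delta\bigr)Q\nonumber\\
&\ge PKP+\mu Q-\Delta.
\end{align}
Moreover, omitting the atoms in excited dressed levels can only lower $H_{i}$. Hence $H\ge H_{\rm eff}+\mu n_{Q}-n\Delta$, where $n_{Q}$ counts those atoms and commutes with $H_{\rm eff}$. In a sector with $n_{Q}=m\ge1$, we have $H_{\rm eff}+\mu n_{Q}\ge\epsilon_{0}^{(n-m)}+m\mu\ge\epsilon_{i}^{(n)}$. The $i$th eigenvalue of $H_{\rm eff}+\mu n_{Q}$ is therefore $\epsilon_{i}^{(n)}$, and Eq.~\eqref{eq:error} follows from the min-max principle.

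We now prove that the third multiplet cannot be spared. {\em If $M\le2N$, there is a field on $5\times3$ sites for which Eq.~\eqref{eq:overlap} has no solution with any $t>0$.} This remains true with different efficiencies $t_{x},t_{y}>0$ on horizontal and vertical links, so an anisotropic lattice does not help. The field consists of phases times the unit matrix. It has flux $\pi/5N$ in each plaquette of a $3\times2$ block, and flux $\pi$ in one further plaquette. The obstruction is a matrix version of the angle sum at a vertex of a spherical net, which underlies the discrete sine-Gordon equation \cite{bobenko96}.

Suppose that a solution exists. Padding with zeros, we may take $M=2N$ and complete each $V_{r}$ to a unitary matrix $(V_{r},\bar V_{r})$. Put $s_{x,y}=(1-t_{x,y}^{2})^{1/2}$. For neighboring sites, $\bar V_{r}^{\dagger}V_{s}$ is then $s_{x}$ or $s_{y}$ times an $N\times N$ unitary. Consider a site $o$ with neighbors $l=1,\dots,4$ in counterclockwise order, in a gauge with $U_{ol}=1$, and call these unitaries $R_{l}$. Let $\Phi$ be the flux of the plaquette containing $o$, $l$, and $l+1$. We evaluate $V_{l}^{\dagger}V_{l+1}$ twice, inserting $V_{r}V_{r}^{\dagger}+\bar V_{r}\bar V_{r}^{\dagger}=1$ first at $o$ and then at the opposite corner:
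\begin{equation}
V_{l}^{\dagger}V_{l+1}=t_{x}t_{y}+s_{x}s_{y}Z_{l}=t_{x}t_{y}e^{i\Phi}+s_{x}s_{y}Z_{l}'.
\label{eq:diagonal}
\end{equation}
Both $Z_{l}=R_{l}^{\dagger}R_{l+1}$ and $Z_{l}'$ are unitary, and $Z_{1}Z_{2}Z_{3}Z_{4}=1$. Nonzero flux requires $s_{x}s_{y}\ne0$, so we can define $\tau=t_{x}t_{y}/s_{x}s_{y}>0$. Every eigenvalue $z=e^{i(\Phi/2+\chi)}$ of $Z_{l}$ satisfies $|z+\tau(1-e^{i\Phi})|=1$. For $0<\Phi<2\pi$ this is equivalent to
\begin{equation}
\sin\chi=\tau\sin(\Phi/2).
\end{equation}
Applied at a corner of the $\pi$-flux plaquette, it gives $\tau\le1$.

Now let $o$ be one of the two interior sites of the block, where all four fluxes are $\Phi=\pi/5N$. Then $\chi=\gamma$ or $\pi-\gamma$, with $0<\gamma\le\Phi/2$. Each $z^{2}$ thus has the phase $\Phi+2\gamma$ or $\Phi-2\gamma$, which lies in $[0,2\Phi]$. Because $\det(Z_{1}Z_{2}Z_{3}Z_{4})=1$, the $4N$ phases add up to a multiple of $2\pi$. Their sum is at most $8N\Phi<2\pi$, so all of them vanish. This forces $\gamma=\Phi/2$, $\tau=1$, and $Z_{l}=-1$, whence $V_{l}^{\dagger}V_{l+1}=0$. The two interior sites are adjacent, so a plaquette containing both has zero overlap across both of its diagonals. With its corners numbered $1$ to $4$, we then have $P_{2}+P_{4}=1$ and
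\begin{equation}
0=\|V_{1}^{\dagger}(P_{2}+P_{4})V_{3}\|=t_{x}t_{y}\,|1+e^{i\Phi}|,
\end{equation}
which is a contradiction. For Abelian fields, the minimum number of internal states in Eq.~\eqref{eq:overlap} is therefore exactly three.

The efficiency is limited too, however many states are used. For $N=1$ on $L\times L$ sites, form $M$ lattice wave functions $\xi_{r}^{m}=V_{r}^{\dagger}\ket{m}$ from a basis of internal states. They satisfy $\sum_{m,r}|\xi_{r}^{m}|^{2}=L^{2}$, and Eq.~\eqref{eq:overlap} gives $\sum_{m,r,s}\xi_{r}^{m*}U_{rs}\xi_{s}^{m}=4L(L-1)t$, where $r,s$ run over ordered neighbors. At the uniform flux $4\pi/5$, the hopping operator $U_{rs}$ of the infinite lattice has norm $(3+\sqrt5)/2$ \cite{gerhold22}. Any efficiency valid for all fields and all $L$ hence obeys
\begin{equation}
t\le(3+\sqrt5)/8\simeq0.655.
\label{eq:ceiling}
\end{equation}
Three states reach $88\%$ of this ceiling, and five states reach $95\%$.

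The true limit can be identified. Let $t_{*}$ be the supremum of the efficiencies at which some fixed $q$ realizes all U($N$) fields, for every $N$ and every lattice size. For matrices $A,B$ of norm at most one, let $c(A,B)$ be the least $C$ such that
\begin{equation}
A=C\,\mathcal V^{\dagger}T_{1}\mathcal V,\qquad B=C\,\mathcal V^{\dagger}T_{2}\mathcal V
\label{eq:dilation}
\end{equation}
with commuting unitaries $T_{1},T_{2}$ on some Hilbert space and an isometry $\mathcal V$. The supremum of $c(A,B)$ is the universal commuting dilation constant $C_{2}$. Every $C\ge c(A,B)$ is admissible in Eq.~\eqref{eq:dilation}, and unitary $A,B$ suffice in the supremum \cite{dhang26}. Thompson showed that $C_{2}<1.573$ by transporting along one line and then transversally, a construction related to our combs \cite{thompson26}. Dhang and Mukherjee improved this to $C_{2}\le\pi/2$ \cite{dhang26}. Neither bound involves a fixed number of internal states. We claim that
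\begin{equation}
t_{*}=1/C_{2}>2/\pi.
\label{eq:limit}
\end{equation}

To see that $t_{*}\le1/C_{2}$, take the constant links $U_{r,r+\hat x}=A$ and $U_{r,r+\hat y}=B$ on $L\times L$ sites, with a solution of Eq.~\eqref{eq:overlap}. The isometry $\mathcal V=L^{-1}\sum_{r}\ket{r}\otimes V_{r}$ and the two translations of the infinite lattice satisfy Eq.~\eqref{eq:dilation} with $1/C=t(1-1/L)$, and we let $L\to\infty$. Conversely, given a field, apply Eq.~\eqref{eq:dilation} with $C=C_{2}$ to $A=\sum_{r}\ket{r}\bra{r+\hat x}\otimes U_{r,r+\hat x}$ and its vertical analog $B$. The isometries $X_{r}=T_{1}^{j}T_{2}^{k}\mathcal V(\ket{r}\otimes1)$ obey $X_{r}^{\dagger}X_{s}=U_{rs}/C_{2}$ on every link. To obtain a finite $q$, consider all translates $\Sigma$ of an $\ell\times\ell$ square of sites. Label each by its position $[\Sigma]$ modulo $\ell+1$ in both directions, so that distinct squares with the same label neither overlap nor touch. Let $I_{\Sigma}$ map the joint range of the $X_{r}$ with $r\in\Sigma$ isometrically into $\mathbb C^{N\ell^{2}}$, and set
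\begin{equation}
V_{r}=\frac1\ell\sum_{\Sigma\ni r}\ket{[\Sigma]}\otimes I_{\Sigma}X_{r}.
\end{equation}
Each site lies in $\ell^{2}$ squares and each link in $\ell(\ell-1)$. This solves Eq.~\eqref{eq:overlap} with $q=\ell^{2}(\ell+1)^{2}$ and $t=(1-1/\ell)/C_{2}$, and proves the equality in Eq.~\eqref{eq:limit}.

For the strict inequality, suppose that $C_{2}=\pi/2$. We use the duality formula of Ref.~\cite{dhang26} (Proposition 2.13). It states that $c(A,B)$ is the maximum of $\re\Tr(F_{1}A+F_{2}B)$ over matrices $F_{1},F_{2}$, and $Y=Y^{\dagger}$ with $\Tr Y=1$ and
\begin{equation}
\re(\zeta_{1}F_{1}+\zeta_{2}F_{2})\le Y\quad\text{for all }|\zeta_{1}|=|\zeta_{2}|=1,
\label{eq:dual}
\end{equation}
where $\re x=(x+x^{\dagger})/2$. There is thus a sequence of such matrices, with $A$ and $B$ unitary, along which $\re\Tr(F_{1}A+F_{2}B)\to\pi/2$. We will show that this is impossible. With $\|\cdot\|_{1}$ the trace norm and $|x|=(x^{\dagger}x)^{1/2}$, we need the estimate
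\begin{equation}
\bigl\|x-|x|\bigr\|_{1}^{2}\le2\|x\|_{1}\bigl(\|x\|_{1}-\re\Tr x\bigr).
\label{eq:polar}
\end{equation}
It follows by writing $x=O|x|$ with $O$ unitary and applying the Cauchy--Schwarz inequality to $(O-1)|x|^{1/2}\cdot|x|^{1/2}$.

Put $S=F_{1}+e^{i\alpha}F_{2}$, and let $G=\sum_{l}\zeta_{l}\Pi_{l}$ be any unitary in its spectral decomposition. By Eq.~\eqref{eq:dual}, the matrices $\Lambda_{l}=Y-\re(\zeta_{l}S)$ obey $0\le\Lambda_{l}\le2Y$. Hence $\delta\equiv1-\re\Tr SG=\sum_{l}\Tr\Lambda_{l}\Pi_{l}\ge0$. As $G$ is arbitrary, $\|S\|_{1}\le1$. For every unitary $O$, the Cauchy--Schwarz inequality gives $|\sum_{l}\Tr O\Lambda_{l}\Pi_{l}|^{2}\le\delta\sum_{l}\Tr\Pi_{l}O\Lambda_{l}O^{\dagger}\le2\delta$. Together with Eq.~\eqref{eq:polar}, this shows that $D=SG$ satisfies
\begin{equation}
\begin{split}
\bigl\|Y-\tfrac12[D+(GS)^{\dagger}]\bigr\|_{1}&\le\sqrt{2\delta},\\
\bigl\|D-|D|\bigr\|_{1}&\le\sqrt{2\delta}.
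\end{split}
\label{eq:slack}
\end{equation}
We now choose the half-angle unitary of Ref.~\cite{dhang26}, $G=Ae^{-i\beta/2}$. Here $u=A^{\dagger}B$, and $\beta$ is the Hermitian matrix with spectrum in $(-\pi,\pi]$ such that $e^{i\beta}=e^{i\alpha}u^{\dagger}$. Denote the average over $\alpha$ by $\langle\cdot\rangle$. The average of a function of $\beta$ is its mean over $(-\pi,\pi]$ times the unit matrix. Thus $\langle G\rangle=2A/\pi$ and $\langle e^{i\alpha}G\rangle=2B/\pi$, so that $\langle\delta\rangle\to0$. Below, $x\approx y$ means that $\langle\|x-y\|_{1}\rangle\to0$ along the sequence.

In terms of $\sigma=F_{1}A+F_{2}B$ and $\kappa=i(F_{2}B-F_{1}A)$, we have $D=\sigma\cos(\beta/2)+\kappa\sin(\beta/2)$, and therefore
\begin{equation}
\langle e^{i\nu\alpha}D\rangle=b_{\nu}(\sigma+2i\nu\kappa)u^{\nu},\quad b_{\nu}=\frac{2(-1)^{\nu}}{\pi(1-4\nu^{2})}
\label{eq:fourier}
\end{equation}
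for every integer $\nu$. Since $D\approx|D|$, the case $\nu=0$ gives $\sigma\approx\rho$, where $\rho=(\pi/2)\langle|D|\rangle\ge0$. Its trace is at most $\pi/2$ and tends to this value. Let $\Theta x=uxu^{\dagger}$, and write $\kappa=\kappa_{1}+i\kappa_{2}$ with Hermitian $\kappa_{1,2}$. From $D\approx D^{\dagger}$ we obtain $\rho+2i\nu\kappa\approx\Theta^{\nu}(\rho+2i\nu\kappa^{\dagger})$, that is,
\begin{equation}
\Theta\kappa_{1}\approx\kappa_{1},\qquad2\nu(1+\Theta^{\nu})\kappa_{2}\approx(1-\Theta^{\nu})\rho.
\label{eq:commute}
\end{equation}
The identity $2=(1+\Theta^{2\nu})+(1-\Theta^{\nu})(1+\Theta^{\nu})$ then gives $\limsup\|\kappa_{2}\|_{1}\le5\pi/8\nu$ for every $\nu\ge1$. Hence $\kappa_{2}\approx0$, and Eq.~\eqref{eq:commute} shows that both $\rho$ and $\kappa$ commute with $u$ in the sense of $\approx$.

For any fixed trigonometric polynomial $p$, it follows that
\begin{equation}
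\begin{split}
\langle p(\beta)^{\dagger}|D|\,p(\beta)\rangle\approx{}&\rho\,\langle|p(\beta)|^{2}\cos(\beta/2)\rangle\\
&+\kappa\,\langle|p(\beta)|^{2}\sin(\beta/2)\rangle.
\end{split}
\end{equation}
The left side is positive. By concentrating $p$ just below $\pi$, we can make the ratio $R$ of the second coefficient to the first as large as we wish, and $p(-\beta)$ gives the ratio $-R$. Both $\rho+R\kappa$ and $\rho-R\kappa$ are thus approximated by positive matrices, whose trace norm is their trace. The triangle inequality gives $\limsup\|\kappa\|_{1}\le\pi/2R$, so $\kappa\approx0$.

We now have $D\approx\rho\cos(\beta/2)$ and $SA=F_{1}A+F_{2}Be^{i\beta}\approx(1+e^{i\beta})\rho/2$. The latter implies $GS\approx A\cos(\beta/2)\rho A^{\dagger}$, and Eq.~\eqref{eq:slack} becomes
\begin{equation}
2Y\approx\rho\cos(\beta/2)+A\rho\cos(\beta/2)A^{\dagger}.
\end{equation}
The left side does not depend on $\alpha$. With $\rho'=A\rho A^{\dagger}$ and $v=AuA^{\dagger}$, the first two Fourier coefficients give
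\begin{equation}
\rho u\approx-\rho'v,\qquad\rho u^{2}\approx-\rho'v^{2}.
\label{eq:clash}
\end{equation}
By the first relation, $x=-uv^{\dagger}\rho'$ satisfies $x\approx\rho$. It also has $|x|=\rho'$ and $\|x\|_{1}=\Tr\rho$, so Eq.~\eqref{eq:polar} yields $\rho'\approx\rho$. Consequently $\rho u\approx-\rho v$, and
\begin{equation}
\rho u^{2}\approx u\rho u\approx-u\rho v\approx-\rho uv\approx\rho v^{2}.
\end{equation}
The second relation in Eq.~\eqref{eq:clash} then forces $\rho u^{2}\approx0$, contradicting $\Tr\rho\to\pi/2$. This completes the proof of Eq.~\eqref{eq:limit}. Some finite $q$ therefore realizes every gauge field with $J_{0}>2J/\pi$, although the argument provides neither this $q$ nor the size of the margin.

Finally, we return to the laboratory and the Abelian version of Eq.~\eqref{eq:zigzag}. The lattice can be the usual far-detuned, linearly polarized one. We need three ground sublevels that are pairwise connected by Raman transitions, with a bias field separating these transitions from one another and from those to unused levels. Such ring couplings have been operated with ${}^{40}$K and ${}^{87}$Rb \cite{ring}. Each transition is driven by a strong uniform beam and a weak patterned beam of its own frequency. As in Ref.~\cite{cho11}, the on-site coupling is linear in the patterned field, so crosstalk between focused spots is corrected by the matrix inversion described there. Sites where a transition must be off simply have the target value zero. For a uniform flux $\Phi$, Eq.~\eqref{eq:flux} allows $\phi_{j,k}=\Phi j$, and the coupling $a\to a+1$ has the profile
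\begin{equation}
-\frac\omega3\sum_{m=0}^{2}e^{i\Phi j}\,e^{2\pi im(j-k-a)/3},
\end{equation}
which consists of just three plane waves.

The model \eqref{eq:model} requires $\omega$ to be well below the band gap, and the light shifts of the patterned beams to be compensated or small compared with $J$. Our statements are theorems about this model and the projection \eqref{eq:overlap}. We have not analyzed photon scattering, and we claim no gain in optical resolution. For $N>1$, control of the full coupling matrices between multiplets is assumed, and a beam geometry remains to be designed for each species.

In conclusion, state-dependent tunneling is not needed to image a gauge field onto an optical lattice. Three internal states are necessary and sufficient for arbitrary flux, and three multiplets are necessary and sufficient for arbitrary U($N$) links. It remains open whether $1/\sqrt3$ is the best efficiency for three states, whether some $M$ strictly between $2N$ and $3N$ is enough for $N>1$, and where $t_{*}$ lies between $2/\pi$ and the ceiling \eqref{eq:ceiling}.

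\begin{thebibliography}{99}
\bibitem{jaksch03} D. Jaksch and P. Zoller, New J. Phys. {\bf 5}, 56 (2003).
\bibitem{harper13} M. Aidelsburger {\em et al.}, Phys. Rev. Lett. {\bf 111}, 185301 (2013); H. Miyake {\em et al.}, {\em ibid.} {\bf 111}, 185302 (2013).
\bibitem{drive} B. Wang, F. N. \"Unal, and A. Eckardt, Phys. Rev. Lett. {\bf 120}, 243602 (2018); G. M. Nixon, F. N. \"Unal, and U. Schneider, arXiv:2309.12124; A. D. Deters, Y. Li, A. Douglas, M. Greiner, and A. W. Young, arXiv:2608.18071.
\bibitem{wang26} H. Wang {\em et al.}, arXiv:2606.15124.
\bibitem{nonabelian} K. Osterloh {\em et al.}, Phys. Rev. Lett. {\bf 95}, 010403 (2005); N. Goldman, F. Gerbier, and M. Lewenstein, arXiv:1301.4959.
\bibitem{hauke12} P. Hauke {\em et al.}, Phys. Rev. Lett. {\bf 109}, 145301 (2012).
\bibitem{dai26} J. X. Dai, B. Wang, J. Chen, Y. X. Zhao, and H. Xue, arXiv:2608.11609.
\bibitem{cho11} J. Cho and M. S. Kim, {\em Two-dimensional imaging of gauge fields in optical lattices}, arXiv:1101.1636.
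\bibitem{anderson55} P. W. Anderson and H. Hasegawa, Phys. Rev. {\bf 100}, 675 (1955).
\bibitem{dalibard11} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg, Rev. Mod. Phys. {\bf 83}, 1523 (2011).
\bibitem{narasimhan61} M. S. Narasimhan and S. Ramanan, Am. J. Math. {\bf 83}, 563 (1961).
\bibitem{axenovich18} M. Axenovich, P. D\"orr, J. Rollin, and T. Ueckerdt, arXiv:1803.02152.
\bibitem{bobenko96} A. Bobenko and U. Pinkall, J. Differential Geom. {\bf 43}, 527 (1996).
\bibitem{gerhold22} M. Gerhold and O. Shalit, {\em Dilations of $q$-commuting unitaries}, arXiv:1902.10362, Example 7.3. That paper also relates the norm of the hopping operator to dilation constants.
\bibitem{dhang26} A. Dhang and M. Mukherjee, {\em The universal commuting dilation constant for pairs is at most $\pi/2$}, arXiv:2612.30405. We use Lemmas 2.3, 2.5, and 2.10, Corollary 2.11, Proposition 2.13, and Theorems 3.1 and 3.2.
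\bibitem{thompson26} I. Thompson, {\em On the universal commuting dilation constant}, arXiv:2606.12506.
\bibitem{ring} L. Huang {\em et al.}, Nat. Phys. {\bf 12}, 540 (2016); A. Vald\'es-Curiel {\em et al.}, Nat. Commun. {\bf 12}, 593 (2021).
\end{thebibliography}

\end{document}
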